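# Critical vectors of h-tilings and partitionable subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Welschinger proved that every finite relative simplicial complex carries an h-tiling after stellar subdivisions at facets and ridges. We determine exactly which critical vectors such tilings can have. On a connected triangulated manifold the Euler relation is the only constraint. The same method shows that every Cohen–Macaulay complex becomes partitionable after such subdivisions, and also after finitely many barycentric subdivisions. For shellable tilings, we show that every discrete Morse function is realized by a Morse shelling after stellar subdivisions at facets only.

## 1. Introduction

Let $(K,L)$ be a finite relative simplicial complex with no facet of $K$ in $L$. Let $S$ be the set of nonempty faces of $K$ not in $L$. Write $[A,B]=\{F:A\subseteq F\subseteq B\}$. A facet $\sigma$ supports the following tiles.

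- *Regular basic tiles* are the sets $[r,\sigma]$ with $\emptyset\ne r\ne\sigma$.
- *Critical tiles of index $k$* are the sets $[r,\sigma]\setminus\{r\}$ with $r\subsetneq\sigma$ and $|r|=k$. Indices $0$ and $\dim\sigma$ give the closed and the open simplex, which are also called basic.
- *Regular Morse tiles* are the sets $[r,\sigma]\setminus[r,\mu]$ with $r\subsetneq\mu\subsetneq\sigma$. They include the regular basic tiles.

An *h-tiling* is a partition of $S$ into tiles of the first two kinds. A *Morse tiling* may use all three. The *critical vector* $(c_0,c_1,\dots)$ counts the critical tiles of each index. A *shelling* orders the tiles so that adding them to $L$ one at a time always gives a subcomplex. These are the definitions of [W3]. In [W1], the union of the tiles of dimension at least $j$ must also be closed for every $j$, which is automatic for pure complexes.

A *ridge* is a face of codimension one in every facet containing it. A *stacking* is a stellar subdivision at a facet. An *elementary subdivision* is the result of finitely many stellar subdivisions at facets and ridges.

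### Previous results

The main existence theorem of [W1, Theorem 1.3] gives a shellable h-tiling of every $(K,L)$ after stellar subdivisions at facets, at ridges, or at both. It does not prescribe the critical tiles.

Welschinger later proved that every discrete Morse function is realized by a Morse shelling of the second barycentric subdivision [W3, Theorem 1.1]. Converting this to an h-tiling adds critical tiles. He also proved that the product of a sphere and a torus has a triangulation tiled by basic tiles, and left open which closed manifolds have one [W2, Theorem 1.1 and Introduction].

A complex is *partitionable* if all its faces, including $\emptyset$, can be partitioned into intervals $[r(\sigma),\sigma]$ with $\sigma$ a facet. Stanley's conjecture that Cohen–Macaulay complexes are partitionable is false [DGKM], even for balanced complexes [JV], and deciding partitionability is NP-complete [Wo]. On the positive side, PL spheres become shellable after iterated barycentric subdivision [AB], and all triangulations of the projective plane and the dunce hat are partitionable [SG]. I know of no earlier result giving every Cohen–Macaulay complex a partitionable subdivision.

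### New results

Let $K$ be pure of dimension $n\ge1$. Call $(K,L)$ *normal* if, for every face $C$ including $\emptyset$, any two facets containing $C$ are joined by a sequence of facets in which consecutive ones share a ridge that lies in $S$ and contains $C$. For $L=\emptyset$, this says that all links of positive dimension, including $K$ itself, are connected. For a nonempty face $F$ put
$$\varepsilon(F)=\sum_{G\in S,\ G\supseteq F}(-1)^{n-\dim G}.$$
For $L=\emptyset$ this equals $(-1)^{\dim\operatorname{lk}F}\,\tilde\chi(\operatorname{lk}F)$.

**Theorem A.** *Let $(K,L)$ be normal. A vector $c\in\mathbb Z_{\ge0}^{n+1}$ is the critical vector of an h-tiling of some elementary subdivision if and only if both of the following hold.*

1. *$\sum_k(-1)^kc_k=\chi(K,L)$.*
2. *There is a multiset $\mathcal E$ of faces of $K$ such that every nonempty face $F$ lies in at least $-\varepsilon(F)$ members of $\mathcal E$. Here $\mathcal E$ has at most $c_k$ members with $k$ vertices for $k=n-1,n-3,\dots$, and no other members.*

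Theorem 5.1 removes normality and purity. It determines the critical vectors for **every** finite relative simplicial complex.

**Corollary B.** *Let $K$ be a connected triangulated manifold of dimension $n\ge1$, PL or not, or more generally a connected Buchsbaum complex. Every $c\in\mathbb Z_{\ge0}^{n+1}$ with $\sum(-1)^kc_k=\chi(K)$ is the critical vector of an h-tiling of an elementary subdivision. In particular, the least possible number of critical tiles is $|\chi(K)|$. A tiling by basic tiles exists on some elementary subdivision if and only if $n$ is odd or $\chi(K)\ge0$.*

This answers the question of [W2] for all triangulable closed manifolds.

**Theorem C.** *For a normal complex $K$ the following are equivalent.*

1. *$(-1)^{\dim\operatorname{lk}F}\tilde\chi(\operatorname{lk}F)\ge0$ for every face $F$, including $\emptyset$.*
2. *Some elementary subdivision of $K$ is partitionable.*
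3. *The barycentric subdivision $\operatorname{sd}^jK$ is partitionable for all large $j$.*
4. *Some linear subdivision of $K$ is partitionable.*

*These conditions hold for every Cohen–Macaulay complex.*

For shellable tilings we obtain the control of [W3] using only the stackings of [W1].

**Theorem D.** *Let $(K,L)$ be any finite relative simplicial complex of dimension $n$, with a discrete Morse function. After at most $(n+2)|S|$ stackings it has a Morse shelling whose critical tiles correspond bijectively to the critical faces, preserving the index.*

The tilings in Theorem A cannot in general be shellable, because of the Morse inequalities. The Morse shellings in Theorem D cannot in general be h-tilings, by [W1, Proposition 1.5]. We give no bound on the number of subdivisions in Theorems A and C. In particular, we make no claim about the first barycentric subdivision.

## 2. Markings

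In Sections 2–5, a *complex* is a finite regular cell complex of linearly glued simplices, with one empty face, whose facets all have $d=n+1\ge2$ vertices. Distinct faces may have the same vertices; this generality is needed only for Theorem 5.1. Set notation, including $C+v$ and $C-v$, is used inside a single simplex. Put $\operatorname{codim}F=d-|F|$.

The *carrier* of a face of a subdivision is the smallest original face containing it. A function on faces is always extended to a subdivision by composing it with the carrier map. Elementary subdivisions leave faces of codimension at least two intact.

A *marking* assigns a subset $r(\sigma)\subseteq\sigma$ to each facet. The vertices of $r(\sigma)$ are *black in $\sigma$*, and the others are *white in $\sigma$*. The *multiplicity* of the marking is
$$m=\sum_\sigma \mathbf 1_{[r(\sigma),\sigma]}.$$
A facet *owns* the ridges in its interval, which are those opposite its white vertices. Its *label* on a face $C\subseteq\sigma$ is $r(\sigma)\cap C$. The *dual marking* exchanges the two colours.

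For a function $\varphi$ on faces define
$$\varphi^*(F)=\sum_{G\supseteq F}(-1)^{\operatorname{codim}G}\varphi(G).$$
Summing over a Boolean interval gives
$$\mathbf 1_{[A,C]}^{\,*}=(-1)^{\operatorname{codim}C}\,\mathbf 1_{[C\setminus A,\,C]}.\tag{1}$$
Hence $m^*$ is the multiplicity of the dual marking, and both $m$ and $m^*$ are nonnegative. Our main task is to prove a converse.

### Subdividing a marking

The first lemma is the standard generic-vector argument; compare [KS].

**Lemma 2.1.** *Every linear subdivision of a simplex $\sigma$ marked by $r$ has a marking whose intervals partition the faces with carrier containing $r$. The dual marking does the same for $\sigma\setminus r$. If $r=\emptyset$, the unique all-white facet may be prescribed.*

*Proof.* Choose a generic $\xi\in\mathbb R^\sigma$ whose negative coordinates are those in $r$. The vertices of a small facet $\sigma'$ form a basis. Colour black those at which $\xi$ has a negative coefficient.

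Let $x$ be in the relative interior of the cone over a face $F'$, with $x=0$ if $F'=\emptyset$. Then $F'\in[r(\sigma'),\sigma']$ exactly when $x+t\xi$ is interior to the cone over $\sigma'$ for small $t>0$. This holds for exactly one $\sigma'$ if the carrier of $F'$ contains $r$, and for none otherwise. Use $-\xi$ for the dual statement. If $r=\emptyset$, choose $\xi$ in the prescribed facet. ∎

The functions $\mathbf 1_{[r,\sigma]}$, with $\sigma$ a facet, span all functions on faces. So Lemma 2.1 implies that **the operation $*$ commutes with extension to subdivisions**.

For stellar subdivisions we use an explicit rule, which is the basic-tile case of [W1, Theorem 1.1].

**Lemma 2.2.** *Let $\sigma$ be marked by $r$, and subdivide a face $F\subseteq\sigma$ with new vertex $w$. Order $F$ as $v_1,\dots,v_k$ so that $r\cap F=\{v_1,\dots,v_p\}$. Mark the child $\sigma_i=\sigma-v_i+w$ by*
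$$r_i=(r\setminus F)\cup\{v_1,\dots,v_{i-1}\},\quad\text{with $w$ added if } i\le p.$$
*The intervals $[r_i,\sigma_i]$ partition the faces with carrier containing $r$. In this order they form a shelling relative to the remaining faces. The dual marking arises by the same rule from the reversed order.*

*Proof.* A face of the subdivision has the form $X\cup Y$ or $X\cup Y\cup\{w\}$, where $X\subsetneq F$ and $Y\subseteq\sigma\setminus F$. It can lie only in the interval of the first child containing it, whose index is the least $i$ with $v_i\notin X$. It lies there exactly when $Y\supseteq r\setminus F$ and either it contains $w$ or $i>p$. This says that its carrier contains $r$. The last assertion follows by taking complements. ∎

A *refinement* of a marking applies this rule in every facet containing $F$. The orders may be chosen independently in different facets. Refinement preserves $m$ and $m^*$. Choosing the order suitably gives the following rule.

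> **Pivot rule.** Let $z\in F$. In the child $\sigma-z+w$, the vertex $w$ has the colour of $z$. We may switch the colours of any chosen set of vertices of $F-z$ that have the colour of $z$, and keep all other colours.

We also need a lemma of Zeeman [Z, Chapter 1].

**Lemma 2.3.** *Every linear subdivision $X'$ of a finite simplicial complex $X$ is refined by an iterated derived subdivision of $X$, that is, an iterated barycentric subdivision with freely chosen interior points.*

*Proof.* Embed $X$ linearly, and write the simplices of $X'$ as intersections of finitely many closed half-spaces. For each bounding hyperplane in turn, take a derived subdivision whose new points lie on that hyperplane whenever possible. Afterwards no simplex crosses any of these hyperplanes. ∎

### Weights and doors

A *weight* is an integer function $\varphi$ on faces that equals $1$ on facets and takes values in $\{0,1\}$ on ridges. A *door* is a ridge of weight $1$ lying in at least two facets. A *gallery around $C$* is a sequence of facets in which consecutive ones share a door containing $C$. The weight is *normal* if, for every face $C$, any two facets containing $C$ are joined by such a gallery.

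Stellar subdivision at a facet or door preserves normality. Indeed, consider a face $C'$ with carrier $C$. Any two children of one facet share a door, which contains $C'$ if both children do. Also, every old door containing $C$ has a piece containing $C'$, and this piece is a door.

**Theorem 2.4 (Realization).** *Let $\varphi$ be a normal weight with $\varphi\ge0$ and $\varphi^*\ge0$. After finitely many stellar subdivisions at facets and doors, $\varphi$ is the multiplicity of a marking.*

We will correct an initial marking by adding and subtracting intervals whose top face has codimension two. Adding is easy. To subtract an interval, we must first collect its faces in a single tile, and likewise for the dual marking. Section 3 does this, and Section 4 completes the proof.

### Links in codimension two

For a face $\tau$ of codimension two, let $\Gamma_\tau$ be its link. This graph has the ridges $\tau+x$ as vertices and the facets $\tau+x+y$ as edges. An edge is a *source* if $x,y$ are white, a *sink* if they are black, and *regular* otherwise. It then owns two, none, or one of its ends, respectively. There are $m(\tau)$ sources and $m^*(\tau)$ sinks.

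Call an operation *tame* if, for every $\tau$ present beforehand, it replaces each edge of $\Gamma_\tau$ by a path which

- owns the same end vertices as that edge,
- owns each of its inner vertices once, and
- contains the same number of sources, namely $0$ or $1$.

Counting owned vertices shows that the number of sinks is also preserved. Thus sources and sinks keep their identities under tame operations, and tameness is invariant under exchanging colours. Refinement at a facet or ridge is tame by Lemma 2.2, since a subdivided edge of $\Gamma_\tau$ has one or two children containing $\tau$.

## 3. Collecting an interval in one tile

Fix a normal weight and a marking with the following property.

> (★) Every door is owned by at least one of its facets, but not by all of them.

This property is invariant under exchanging colours, so every result in this section has a dual version. Two facets are *opposed* at a common door if exactly one of them owns it. By (★), we can insert facets into any gallery so that consecutive facets are opposed.

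A *white token* is an interval $[A,C]$, with $\operatorname{codim}C\ge2$, placed on a facet $\sigma\supseteq C$ with $r(\sigma)=A$. A *black token* is a white token of the dual marking. We consider finite collections of tokens, **with at most one token on each facet**.

Tokens survive refinement at a facet or door $F$. Choose $z\in F\setminus C$, pivot at $z$ without switching colours, and put the token on $\sigma-z+w$. We always refine in this way on facets carrying tokens.

A *move* is a tame operation, made of refinements at facets and doors and of changes of marking, that preserves $m$. It must also keep each token inside the facet where it lay, except for tokens explicitly replaced. Moves preserve $m^*$, normality and (★).

**Lemma 3.1.** *Suppose that $\operatorname{codim}F\ge2$ and that $m(F)$ exceeds the number of white tokens whose interval contains $F$. After a move, we can add a white token $[F,F]$.*

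*Proof.* Some facet $\sigma$ has $F\in[r(\sigma),\sigma]$ and carries no white token containing $F$.

Suppose that $\sigma$ carries a token $[A,C]$. Then there is a vertex $z\in F\setminus C$. For a white token, this holds because $A\subseteq F$ but $F\notin[A,C]$. For a black token, it holds because $\sigma\setminus C\subseteq r(\sigma)\subseteq F$. Stack $\sigma$ with pivot $z$. The token goes to a child not containing $F$, so the child whose interval contains $F$ has no token.

We may therefore assume that $\sigma$ has no token. The vertices outside $F$ are white. Stack $\sigma$, pivoting at one of them to make all of $F$ black. ∎

**Lemma 3.2 (Merging).** *Let $v\notin C$, and let white tokens $[A,C]$ and $[A+v,C+v]$ lie on facets $\alpha$ and $\omega$. A move replaces them by a white token $[A,C+v]$. If $C+v$ has codimension two, the new token lies inside $\omega$.*

By adding singletons with Lemma 3.1 and merging them recursively, we obtain the following consequence.

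**Corollary 3.3 (Gathering).** *Suppose that $\operatorname{codim}C\ge2$ and that every $F\in[A,C]$ satisfies the hypothesis of Lemma 3.1. After a move, we can add a white token $[A,C]$.*

This deduction uses only merges whose bottom face contains $A$. We will use that fact in the induction below.

### Proof of Lemma 3.2 when $\operatorname{codim}C=3$

View the facets $C+t$ as triangles $t$ in the link of $C$. Call $t$

- *good* if its label on $C$ is $A$;
- *special* if its three vertices have the same colour or it carries a token;
- *bad* if it is special or not good.

At all times there are at most $m(C)+m^*(C)+\#\{\text{tokens}\}$ special triangles. By Lemma 2.2, non-special triangles have only non-special children.

Let $t$ be good, and let $e$ be $t$ or an edge of $t$. *Passive refinement* at $C+e$ uses the order
$$A,\quad\text{black vertices of }e,\quad\text{white vertices of }e,\quad C\setminus A.$$
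All child triangles are then good. Passive refinement also preserves our two tokens: in each case the token goes to the child omitting the first white vertex of $e$.

**Step 1: finding a gallery of good triangles.** Stack each of $\alpha,\omega$ twice, following its token and pivoting at two original vertices. Rename the resulting facets $\alpha,\omega$. Each has two vertices interior to the original facet, so all its ridges are doors.

Choose a gallery of distinct, consecutively opposed facets around $C$ from $\alpha$ to $\omega$. Stack each inner member, and replace it by the one or two children containing its doors in the gallery. Now all ridges of all members are doors. Let $P$ be the two-dimensional complex formed by their triangles.

We subdivide $P$ barycentrically many times. Each round stacks all its facets $C+t$ and then subdivides all its old doors $C+e$. We refine passively inside $\alpha$ and $\omega$, and in every triangle that is not bad.

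We claim that a non-special triangle can always be given at least five good children out of six. By exchanging colours, and $A$ with $C\setminus A$, we may assume that it has black vertices $p,p'$ and a white vertex $q$. Let $B$ be its label. Stack with the order
$$p,\quad B\cap A,\quad p',\quad B\setminus A,\quad C\setminus B,\quad q.$$

- In the child omitting $p$, the ridge $C+p'+q$ is all white. Subdividing it with the order $A,p',q,C\setminus A$ gives two good triangles.
- In the child omitting $q$, the ridge $C+p+p'$ is all black. The order $A,p,p',C\setminus A$ gives two good triangles.
- The child omitting $p'$ has label $B\cap A$, and $q$ is white. When subdividing $C+p+q$, pivot at $q$ to make $A\setminus B$ black. This gives a fifth good triangle.

This proves the claim. The number of bad triangles therefore grows by at most a constant in each round. After $j$ rounds, the sum of their diameters is $O\big(j(2/3)^j\big)$, which tends to zero.

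Fix, independently of $j$, a PL embedded band $[0,1]^2\to|P|$ that follows the gallery from the interior of $\alpha$ to the interior of $\omega$. Such an embedding is bi-Lipschitz. For large $j\ge1$, a set of longitudinal fibres of positive measure therefore misses all bad triangles. A generic such fibre misses all vertices, and the triangles it traverses are consecutively opposed.

Inside $\alpha$ and $\omega$, the only bad triangles are the two carrying our tokens, and adjacent triangles are opposed. So we can extend the gallery to those two triangles. After deleting repetitions we have distinct, consecutively opposed, good triangles
$$t_0,t_1,\dots,t_k.$$
The triangle $t_0$ is all white and carries the first token. The triangle $t_k$ has the single black vertex $v$ and carries the second. The others are non-special.

**Step 2: cutting the gallery into discs.** Let $Y_i\subseteq|t_i|$ be the union of the open faces of $t_i$ that contain all its black vertices. Define a *regular disc* to be the interior of a polygonal disc together with one open boundary arc having distinct endpoints. Then $Y_0$ is a closed triangle, and $Y_1,\dots,Y_k$ are regular discs.

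Choose pairwise disjoint closed segments $J_i$, with $J_i$ interior to the edge at which $t_{i-1}$ and $t_i$ are opposed. If $t_{i-1}$ owns this edge, transfer $J_i$ from $Y_{i-1}$ to $Y_i$. Otherwise, transfer the interior of $J_i$ from $Y_i$ to $Y_{i-1}$. Also remove from $Y_k$ a small closed corner triangle $Q$ at $v$, disjoint from the segments. Call the resulting sets $Y_i'$. Then
$$\mathbf 1_Q+\sum_i\mathbf 1_{Y_i'}=\sum_i\mathbf 1_{Y_i}.\tag{2}$$

We show that each $Y_i'$ is a disjoint union of regular discs. The set $Y_0'$ is itself a regular disc.

For $i\ge1$, the set $Y_i'$ is an open disc together with three boundary arcs whose closures are disjoint. Consider the number of open arcs minus the number of closed arcs. It was initially $1$. The transfer at $J_i$ lowers it by one. The transfer at $J_{i+1}$, or the removal of $Q$, raises it by one. So there are two cases.

- *One arc is open and two are half-open.* For each half-open arc, draw a polygonal chord close to it, from its included endpoint to a boundary point just beyond its excluded endpoint. The region cut off, together with the arc and the open chord, is a regular disc. What remains after both cuts is also a regular disc.
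- *Two arcs are open and one is closed.* Join the closed arc by a polygonal band to a segment inside the gap between the two open arcs. The interior of the band, together with the closed arc and the two open sides, is a regular disc. Two regular discs remain.

**Step 3: changing the marking.** Each regular disc is the image of a triangle minus one closed edge under a PL homeomorphism of the closed discs. By Lemma 2.3, there is an iterated derived subdivision of $t_0\cup\dots\cup t_k$ in which $Q$ and the closures of all these discs are subcomplexes, and the inverse homeomorphisms are linear on simplices. Perform this subdivision by passive refinements.

Use Lemma 2.1 to mark the small triangles so that they tile each regular disc, and tile $Q$. Exactly one small triangle is then all white. It lies in $Q$, and we choose it to contain $v$. Keep the label $A$ on $C$ throughout.

For $X\subseteq C$ and $e\subseteq t$, the face $X\cup e$ lies in the interval of a good facet $C+t$ exactly when $A\subseteq X$ and $e$ lies in the interval of $t$. By (2), each nonempty $e$ is covered as often as before. The empty $e$ is covered once, both before and after. Hence $m$ is unchanged.

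The all-white triangle carries the required token $[A,C+v]$ and lies inside $\omega$. No other token lies on a facet whose marking was changed.

It remains to check tameness. Since $j\ge1$, each $t_i$ has at most one vertex $u$ that was present at the start of the proof. The only original face of codimension two that can lie in $C+t_i$ is then $\tau=C+u$. The small triangles of $t_i$ at $u$ form a path in $\Gamma_\tau$. Near $u$, they tile exactly the set $Y_i$, because the segments avoid the vertices. This gives the three conditions for tameness. ∎

### Proof of Lemma 3.2 when $\operatorname{codim}C\ge4$

We use downward induction on $|A|$ and, for fixed $|A|$, downward induction on $|C|$. In particular, Corollary 3.3 is available for bottom faces with more than $|A|$ vertices.

Take a shortest gallery around $C$ from $\alpha$ to $\omega$. Its facets are distinct, and so are its doors. Stack its facets and then subdivide its doors. List the new vertices in their order along the gallery as $u_0,\dots,u_s$. Each $C+u_{i-1}+u_i$ is a face of codimension at least two, so it persists under later moves. Every face containing some $u_i$ has a facet or door as its carrier, and hence has multiplicity at least one.

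The facets now carrying the two tokens contain $u_0$ and $u_s$, respectively. We may therefore regard the tokens as
$$[A,C+u_0]\qquad\text{and}\qquad[A+v,\,C+u_s+v].$$

Suppose the first token has become $[A,C+u_{i-1}]$. Consider the interval
$$I_i=[A+u_i,\ C+u_{i-1}+u_i].$$
Its faces contain the new vertex $u_i$ and do not contain $v$. So they have positive multiplicity and lie in no white token. By the induction on $|A|$, we can add $I_i$ as a token. By the induction on $|C|$, we can merge it with the first token to obtain $[A,C+u_{i-1}+u_i]$. Regard this token as $[A,C+u_i]$.

After $s$ steps the first token is $[A,C+u_s]$. Merge it with the second, again by the induction on $|C|$. Regard the resulting token $[A,C+u_s+v]$ as $[A,C+v]$. ∎

## 4. Proof of the realization theorem

In this section, markings satisfy $m=\varphi$ on ridges. Each door then has exactly one owner, so (★) holds. Let $\tau$ have codimension two and let $A\subseteq\tau$.

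**Lemma 4.1 (Adding).** *By stackings and a change of marking, we can replace $m$ by $m+\mathbf 1_{[A,\tau]}$.*

*Proof.* Stack a facet containing $\tau$. By tameness, one of its two children in $\Gamma_\tau$ is regular. Stack that child, pivoting at its white vertex outside $\tau$, to make $\tau$ black. Stack again, pivoting at the black vertex outside $\tau$, to make $\tau\setminus A$ white. We obtain a facet $\tau+x+y$ with label $A$, with $x$ white and $y$ black.

Stack it with the order $A,y,x,\tau\setminus A$. The children $\tau+x+w$ and $\tau+w+y$ are marked by $A+w$ and $A+y$. Mark them instead by $A+x+w$ and $A$. The first loses $[A+w,\tau+w]$ and the second gains $[A,\tau+w]$. The net gain is $[A,\tau]$. ∎

**Lemma 4.2 (Subtracting).** *Suppose that $m\ge\mathbf 1_{[A,\tau]}$ and $m^*\ge\mathbf 1_{[\tau\setminus A,\tau]}$. By subdivisions at facets and doors and changes of marking, we can replace $m$ by $m-\mathbf 1_{[A,\tau]}$.*

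*Proof.* A *chain* in $\Gamma_\tau$ is a sequence of distinct edges
$$x_0x_1,\ x_1x_2,\ \dots,\ x_kx_{k+1}$$
in which the first is a source, the last is a sink, the others are regular, and $x_{i-1}x_i$ owns $x_i$ for $1\le i\le k$. If a source and a sink are joined by a chain, they remain so after any tame operation.

*A chain exists.* By hypothesis, $\Gamma_\tau$ has a source and a sink. Start with a source, and repeatedly adjoin the regular edges incident to a vertex owned by an edge already chosen. Since each vertex has at most one owner, every vertex of a chosen edge is owned by a chosen edge. Any unchosen edge at such a vertex does not own it, so it is a sink. By normality such an edge exists, because no sink has been chosen. Tracing back from it gives a chain.

*Labelling its ends.* Start with no tokens. Put a white token $[\tau,\tau]$ on the source of the chain, as in the last step of Lemma 3.1. Add the other singletons of $[A,\tau]$, and merge them all into $[A,\tau]$. By the last assertion of Lemma 3.2, the token with top face $\tau$ stays on the same source. That source now has label $A$.

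Keep this token, and apply the dual argument to put a black token $[\tau\setminus A,\tau]$ on the sink of the chain. That sink also has label $A$. By tameness, the source and sink are still joined by a chain, which we write as above.

*Labelling its other edges.* Subdivide the doors $\tau+x_1,\dots,\tau+x_k$, pivoting at $x_i$ in the facets of the chain. This only renames vertices of $\Gamma_\tau$. Each regular edge of the chain receives one white pivot and one black pivot, so we can make its label $A$. We keep the labels of the source and the sink.

*Cancelling.* The facets of the chain now cover, once each, the faces $X\cup e$ with $A\subseteq X\subseteq\tau$, where $e$ is an edge of the chain, one of $x_0,\dots,x_k$, or $\emptyset$. In each edge $x_ix_{i+1}$, colour $x_i$ black and $x_{i+1}$ white. The same faces are covered, except those with $e=\emptyset$. ∎

**Proof of Theorem 2.4.** Choose an owner for every ridge of weight one. This determines a marking whose multiplicity $m_0$ agrees with $\varphi$ on facets and ridges.

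If $F\subseteq\tau$, then
$$\mathbf 1_{\{F\}}=\sum_{F\subseteq A\subseteq\tau}(-1)^{|A\setminus F|}\,\mathbf 1_{[A,\tau]}.$$
Hence we can write
$$m_0+\sum_iE_i=\varphi+\sum_jE'_j,$$
where all $E_i$ and $E'_j$ are indicators of intervals whose top face has codimension two.

Add all the $E_i$ by Lemma 4.1. Then subtract the $E_j'$ one at a time. At each stage, $m$ is $\varphi$ plus the remaining $E'_j$. Since $\varphi,\varphi^*\ge0$, formula (1) shows that the hypotheses of Lemma 4.2 hold. At the end, $m=\varphi$. ∎

## 5. Critical vectors and partitionability

### Proof of Theorem A

We prove the theorem for any complex in the sense of Section 2 and any set $S$ of nonempty faces such that $\mathbf 1_S$ is a normal weight. Put $\chi=\sum_{F\in S}(-1)^{\dim F}$. Then $\mathbf 1_S^*(F)=\varepsilon(F)$ for $F\neq\emptyset$, and $\mathbf 1_S^*(\emptyset)=(-1)^n\chi$. Note that $\varepsilon=1$ on facets and $\varepsilon\ge0$ on ridges.

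An h-tiling is the same as a marking, together with distinct facets $\sigma_j$ whose marks $R_j=r(\sigma_j)$ have at most $n-1$ vertices, such that the multiplicity equals
$$\varphi=\mathbf 1_S+\sum_j\mathbf 1_{\{R_j\}}.$$
The $\sigma_j$ give the critical tiles of index $|R_j|<n$. The critical tiles of index $n$ are the all-black facets, and their number is $\varphi^*(\emptyset)$. By (1),
$$\varphi^*(F)=\mathbf 1_S^*(F)+\sum_{j:\,F\subseteq R_j}(-1)^{n+1-|R_j|}.\tag{3}$$
In particular, if $c_k$ of the $R_j$ have $k$ vertices for each $k<n$, then the equation $\varphi^*(\emptyset)=c_n$ is equivalent to condition 1.

*Necessity.* Take an h-tiling of an elementary subdivision. Condition 1 holds by the preceding remark. For each $R_j$ of even codimension, its original vertices span an original face. Enlarge that face to an original face with $|R_j|$ vertices, and put the result in $\mathcal E$.

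Let $F$ be a nonempty original face of codimension at least two. Then (3) and $\varphi^*\ge0$ show that $F$ lies in at least $-\varepsilon(F)$ members of $\mathcal E$. For ridges and facets there is nothing to prove.

*Sufficiency.* Stack a facet, pass to the child omitting an oldest vertex, and repeat. Every block of at most $n-1$ consecutive new vertices spans a face, and this face persists. So we obtain arbitrarily many pairwise disjoint faces, of any prescribed sizes at most $n-1$, with all vertices interior to the original facet.

Let the list $(R_j)$ consist of the nonempty members of $\mathcal E$, of $c_0$ copies of $\emptyset$, and of enough of these disjoint new faces that exactly $c_k$ members have $k$ vertices for each $k<n$. Define $\varphi$ as above. It is a nonnegative normal weight. We check that $\varphi^*(F)\ge0$ using (3).

- For $F=\emptyset$, the value is $c_n$.
- For a nonempty original face, this is condition 2.
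- For a new face, $\mathbf 1_S^*(F)=1$ and at most one $R_j$ contains $F$.

By Theorem 2.4, $\varphi$ is the multiplicity of a marking after subdivisions at facets and doors. By Lemma 3.1 we can then place white tokens $[R_j,R_j]$ for all $j$. These provide the required distinct facets $\sigma_j$. ∎

### Proof of Corollary B

A connected Buchsbaum complex is normal. The links of its nonempty faces have reduced homology only in their top degree, so $\varepsilon\ge0$. Hence $\mathcal E=\emptyset$ satisfies condition 2.

The Euler relation forces at least $|\chi|$ critical tiles, and this number is attained using only index $0$ or only index $1$. A tiling by basic tiles requires exactly a nonnegative solution of $c_0+(-1)^nc_n=\chi$. ∎

### Proof of Theorem C

Let $\varphi=1$ on all faces, including $\emptyset$. A partitioning is a marking of multiplicity $\varphi$, and condition 1 says that $\varphi^*\ge0$.

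Thus $1\Rightarrow2$ is Theorem 2.4. The implication $2\Rightarrow3$ follows from Lemmas 2.3 and 2.1, and $3\Rightarrow4$ is trivial. For $4\Rightarrow1$, the dual of a multiplicity is nonnegative, $*$ commutes with subdivision, and every original face is a carrier.

In a Cohen–Macaulay complex, all links have reduced homology only in their top degree, by Reisner's criterion. This gives normality and condition 1. ∎

### Arbitrary relative complexes

Let $(K,L)$ be arbitrary. An isolated vertex always contributes one critical tile of index zero, so we assume there are none.

Take disjoint copies of the facets of $K$, and glue them along the ridges of $K$ that lie in $S$. Let $N_1,\dots,N_s$ be the connected components. Each is a pure complex in the sense of Section 2.

A *section* chooses, for each face in $S$, one of its copies in $N_1\sqcup\dots\sqcup N_s$. Let $S_i$ be the set of chosen faces in $N_i$. Then $\mathbf 1_{S_i}$ is a weight whose doors are exactly the glued ridges, and it is normal by construction. Let $\mathcal C(N_i,S_i)$ be the set of vectors satisfying conditions 1 and 2 of Theorem A for this pair, padded with zeros.

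**Theorem 5.1.** *The set of critical vectors of h-tilings of elementary subdivisions of $(K,L)$ is the finite union*
$$\bigcup_{\text{sections}}\big(\mathcal C(N_1,S_1)+\dots+\mathcal C(N_s,S_s)\big).$$
*With the additional closedness condition of [W1], the same holds for the sections that always choose a copy in a component of the largest possible dimension.*

*Proof.* The sufficiency proof of Theorem A subdivides only facets and doors of the $N_i$. These subdivisions descend to an elementary subdivision of $K$, and tilings of the $S_i$ descend to a tiling of $S$.

Conversely, an elementary subdivision of $K$ lifts to elementary subdivisions of the $N_i$, and each tile lifts with its facet. The facets and ridges in $S$ have unique copies. Every other face in $S$ is unsubdivided and lies in exactly one tile, which selects one of its copies. This defines a section, and the lifted tiles tile the $S_i$. Now apply the necessity part of Theorem A.

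Finally, the closedness condition of [W1] says exactly that each face is covered by a tile of the largest dimension among the facets containing it. ∎

## 6. Proof of Theorem D

We regard $\emptyset$ as present from the start. A discrete Morse function [F] gives a filtration $L=K_0\subset\dots\subset K_N=K$ by subcomplexes. Each step adds an interval $[a,b]$ with $a\ne\emptyset$. Either $a=b$ is a critical face, or $a$ has codimension one in $b$.

Assign each top face $b$ that is not a facet to a facet $\sigma\supsetneq b$. The step of $\sigma$ comes after that of $b$. We will construct inside $\sigma$ a full-dimensional simplex $\beta_b$, the *fin* of $b$, and attach it at the step of $b$.

**Step 1: separating the assigned faces.** Let $\sigma$ be a facet with assigned faces, and let $[a,\sigma]$ be its step. No assigned face lies in this interval.

Repeated stacking by Lemma 2.2 shells $[a,\sigma]$ by regular basic tiles, together with one open simplex if $a=\sigma$. We give each assigned face $b$ its own *host*, meaning a regular tile whose underlying simplex contains $b$.

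First stack $\sigma$. If there is an open child, stack it too, so that the new open tile omits a second original vertex. The codimension-one faces of $\sigma$ now lie in the simplices of distinct regular tiles, which serve as their hosts.

Treat the other assigned faces $b$ in turn. Choose a current facet containing $b$. If its tile is open or is already a host, stack it. At least two children contain $b$, and only one child is needed to take over the previous role. Another becomes the host of $b$.

**Step 2: constructing a fin.** Let $[r,\eta]$ be the host of $b$. Since $b$ is not covered by this tile, $r\not\subseteq b$. Write $\eta\setminus b=\{x_1,\dots,x_q\}$ with $x_1\in r$.

Put $\eta_0=\eta$. For $i=1,\dots,q$, stack $\eta_{i-1}$ with new vertex $w_i$, and put $\eta_i=\eta_{i-1}-x_i+w_i$. Define
$$\beta_b=\eta_q=b\cup\{w_1,\dots,w_q\}.$$
This simplex meets $\partial\eta$ exactly in $b$.

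Let $M$ be the complex of faces of $\eta$ not containing $r$. We claim that the subdivided $\eta$ is shelled by regular Morse tiles relative to $M\cup\beta_b$.

For $i=q,q-1,\dots,2$, suppose that $M$ and all of $\eta_i$ are present. The intersection of $M$ with $\eta_{i-1}$ is the simplex $U=b\cup\{x_i,\dots,x_q\}$. Order the vertices of $\eta_{i-1}$ starting with $x_i,w_{i-1}$. Its first child is $\eta_i$. Attach the other children $\theta_2,\theta_3,\dots$ in order.

The child $\theta_2$ adds $[\{x_i\},\theta_2]\setminus[\{x_i\},U]$. This is a regular Morse tile because $b\ne\emptyset$. For $j\ge3$, the child $\theta_j$ adds $[r_j,\theta_j]$, where $r_j$ consists of the first $j-1$ vertices. This is a regular basic tile, since $r_j$ contains $w_{i-1}$ and omits $w_i$.

We have now attached all of $\eta_1$. It is the first child in the shelling of $[r,\eta]$ given by Lemma 2.2 with $x_1$ first. The remaining children of that shelling are regular basic tiles. This proves the claim.

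**Step 3: attaching a fin.** Consider the step $[a,b]$ of a face $b$ that is not a facet. Hosts have disjoint interiors, and the step of the facet containing $\beta_b$ has not yet occurred. So the part of $\beta_b$ already present consists exactly of the faces of $b$ not containing $a$.

Stack $\beta_b$, ordering its vertices $v_1,v_2,\dots$ so that $a=\{v_1,\dots,v_p\}$. Put $r_j=\{v_1,\dots,v_{j-1}\}$, and attach the children $\theta_j$ in order. They add
$$[r_j,\theta_j]\setminus[r_j,b-v_j]\quad(j\le p),\qquad [r_j,\theta_j]\quad(j>p).$$
All these tiles are regular, except when $j\le p$ and $r_j=b-v_j$. That happens exactly when $a=b$ and $j=p$. The tile is then critical of index $\dim b$.

**Step 4: the shelling.** Follow the filtration. At the step of a non-facet $b$, attach its fin as in Step 3. At the step of a facet $\sigma$, all its fins are already present. Follow the shelling from Step 1, replacing each host by the relative shelling from Step 2. A facet with no assigned faces is attached as a single tile.

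After step $t$, we have built the subdivided $K_t$ together with the fins attached so far. Each critical face contributes exactly one critical tile, of its own dimension, and the other steps contribute none.

Each facet uses at most two initial stackings. Each assigned face uses at most one stacking in Step 1, at most $n$ in Step 2, and one in Step 3. The total is at most $(n+2)|S|$. ∎
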